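\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\hnu}{\hat{\nu}}
\newcommand{\al}[1]{\alpha^{(#1)}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\mm}{\mathbf{m}}
\DeclareMathOperator{\Ker}{Ker}

\begin{document}

\title[Principal subspaces of twisted modules]{Principal Subspaces of Twisted Modules for Arbitrary Integral Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

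\begin{abstract}
We study principal subspaces of twisted modules for the vertex superalgebra of an arbitrary non-degenerate integral lattice. When the isometry permutes the chosen basis, we obtain a quadratic presentation, a monomial basis, exact sequences and the multigraded dimension, with no restriction on the Gram matrix. This removes the hypotheses of non-negativity, evenness and positive definiteness from a theorem of Penn, Sadowski and Webb. We then allow any isometry of finite order. We show that the presentation holds only if the basis is permuted, and we determine the remaining relations as the saturation of finitely many families. An example of rank three shows that relations of bounded degree do not suffice in general.
\end{abstract}

\maketitle

\section{Introduction}

Feigin and Stoyanovsky \cite{FS} attached to a standard module for an affine Lie algebra its principal subspace, whose graded dimension is a sum of Rogers--Ramanujan type. Georgiev \cite{G} constructed quasi-particle bases of such subspaces, and Capparelli, Lepowsky and Milas \cite{CLM} derived their recursions from exact sequences. At level one the definition makes sense for any lattice with a chosen basis. For untwisted modules, the relations and bases are known for every Gram matrix through the work of Roitman \cite{R}, Penn \cite{P} and Milas--Penn \cite{MPe}, and Kawasetsu \cite{Ka} has extended them to generalized vertex algebras.

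Less is known for twisted modules. The subject began with the basic $A_2^{(2)}$-module \cite{CalLM}, and the other root lattices with a diagram automorphism were treated type by type in \cite{CalMPe} and \cite{PS1}--\cite{PS2}. Higher level results for twisted affine Lie algebras appear in \cite{CPS}, \cite{BS} and \cite{Ta}. Beyond root lattices, Penn, Sadowski and Webb \cite{PSW} considered a positive definite even lattice with a basis whose Gram matrix has no negative entries, and an isometry permuting this basis. They found a presentation of the principal subspace \cite[Theorem 4.1]{PSW}, and deduced exact sequences and the multigraded dimension. Their sign condition makes the generating vertex operators commute. To our knowledge, Cartan matrices of type $ADE$ and non-negative matrices are the only Gram matrices for which the twisted problem has been solved (cf.\ \cite[Section 2.3]{BKRS}).

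In this work $L$ is any non-degenerate integral lattice, possibly odd or indefinite, and $\nu$ is any isometry of finite order. Let $W_L^T$ be the principal subspace attached to a basis $\cB$ of $L$. We write $W_L^T$ as a quotient of an algebra $U_L^T$, in general noncommutative, and define a left ideal $I_L^T$ with explicit linear and quadratic generators. Both reduce to the objects of \cite{PSW} in the setting of that paper. Our main result, Theorem \ref{presentation}, states that
\[
W_L^T= U_L^T/I_L^T\quad\text{if and only if}\quad \nu\text{ permutes }\cB .
\]
In that case we also obtain a monomial basis and exact sequences. For a generating vector of weight zero, the multigraded dimension is
\begin{equation}
\chi'(\mathbf v;q)=\sum_{\mm\in\ZZ_{\ge0}^d}\frac{q^{\mm^tA\mm/2}}{(q^{k/l_1};q^{k/l_1})_{m_1}\cdots(q^{k/l_d};q^{k/l_d})_{m_d}}\,v_1^{m_1}\cdots v_d^{m_d}.
\end{equation}
Here $k$ is a period of the lift of $\nu$, the vectors $\al1,\dots,\al d$ represent the orbits in $\cB$, the $l_i$ are the orbit lengths, and $A_{ij}=\sum_{r=0}^{k-1}\ip{\nu^r\al i}{\al j}$.

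We then turn to isometries which do not permute $\cB$. Theorem \ref{general} determines all relations in $W_L^T$, for every isometry, as the saturation of finitely many families. For a class containing the signed permutations and the isometries without fixed vectors, no saturation is needed and the character has a closed form (Theorem \ref{signed}). One might hope that relations of bounded degree always suffice. Theorem \ref{unbounded} shows that they do not, even for a reflection of a positive definite even lattice with non-negative Gram matrix.

Our proof does not follow the minimal counterexample argument of \cite{PSW}. We divide a product of generating fields by its contraction factors, and show that this operation makes sense in the abstract module $U_L^T/I_L^T$. The module is thereby identified with a skew polynomial ring. Division by contraction factors goes back to the generalized commutation relations of Lepowsky and Wilson \cite{LW} and to the functional models of \cite{FS}. Related descriptions of untwisted vertex algebras by commutative or shuffle algebras are found in \cite{Bo} and \cite{DM}. The proof of Theorem \ref{unbounded} uses an estimate for rational approximations of a square root, which we give in the Appendix.

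\section{The setting}

Let $L$ be a lattice of finite rank with a non-degenerate symmetric form $\ip\cdot\cdot:L\times L\to\ZZ$. In the vertex superalgebra $V_L$, the vector $e^\alpha$ has parity $\ip\alpha\alpha \bmod 2$. Let $\nu$ be an isometry of $L$ of finite order, lifted to an automorphism $\hnu$ of $V_L$ as in \cite{L} or \cite{BK}. Fix a positive integer $k$ with $\hnu^k=1$ and a primitive $k$th root of unity $\eta$.

Put $\h=L\otimes\CC$ and $\h_{(n)}=\{h\in\h\mid \nu h=\eta^nh\}$. The projection of $h$ to $\h_{(n)}$ is
\[
h_{(n)}=\frac1k\sum_{r=0}^{k-1}\eta^{-rn}\nu^rh .
\]
The twisted Heisenberg algebra has generators $h(n/k)$, $h\in\h_{(n)}$, with $[h(m),h'(m')]=m\ip h{h'}\delta_{m+m',0}$. Its Fock space $S[\nu]$ is the symmetric algebra on the negative modes. We write $z=x^{1/k}$ throughout and set
\[
E^\pm_\alpha(z)=\exp\Big(-\sum_{\pm n>0}\frac kn\,\alpha_{(n)}(n/k)\,z^{-n}\Big).
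\]
The Heisenberg relations give
\begin{equation}\label{EE}
E^+_\alpha(z)E^-_\beta(w)=\prod_{r=0}^{k-1}\big(1-\eta^{-r}w/z\big)^{\ip{\nu^r\alpha}\beta}\,E^-_\beta(w)E^+_\alpha(z).
\end{equation}

Let $V_L^T=S[\nu]\otimes U_T$ be any of the irreducible $\hnu$-twisted modules constructed in \cite{L} and, for general integral lattices, in \cite{BK}. We use only the following standard properties (see \cite[Sections 3.2 and 4.2]{BK}, where the convention differs from ours by $\nu\mapsto\nu^{-1}$).

\begin{prop}[\cite{L}, \cite{BK}]\label{facts}~
\begin{enumerate}
\item $U_T$ is a direct sum of finite-dimensional weight spaces for $\h_{(0)}$. It carries invertible operators $e_\alpha$, $\alpha\in L$, which shift weights by $\alpha_{(0)}$ and satisfy $e_0=1$ and $e_\alpha e_\beta\in\CC^\times e_{\alpha+\beta}$. On each weight space, $e_{\nu\alpha}$ is a nonzero multiple of $e_\alpha$.
\item With normalizing constants absorbed into $e_\alpha$,
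\[
Y^{\hnu}(e^\alpha,x)=E^-_\alpha(z)E^+_\alpha(z)\,e_\alpha\,x^{\alpha_{(0)}+\ip{\alpha_{(0)}}{\alpha_{(0)}}/2-\ip\alpha\alpha/2}.
\]
These fields are mutually local in the super sense. Up to a nonzero scalar, $Y^{\hnu}(e^{\nu\alpha},x)$ is obtained from $Y^{\hnu}(e^\alpha,x)$ by $z\mapsto\eta^{-1}z$.
\item If $u\in U_T$ has weight $\omega$, then $L^{\hnu}(0)$ acts on $h_1(-n_1)\cdots h_p(-n_p)\otimes u$ by $n_1+\dots+n_p+\ip\omega\omega/2$ plus a fixed constant.
\end{enumerate}
\end{prop}

\section{Principal Subspaces}

Let $\cB$ be any finite subset of $L$ and put $\cS=\bigcup_r\nu^r\cB$. The case of main interest is that of a $\ZZ$-basis $\cB$. In that case $\cS$ is linearly independent exactly when $\nu$ permutes $\cB$.

Fix a nonzero vector $1_T\in U_T$ of any weight $\mu\in\h_{(0)}$. The \emph{principal subspace} $W_L^T$ is the smallest subspace of $V_L^T$ which contains $1_T$ and is stable under the coefficients of $Y^{\hnu}(e^\beta,x)$ for all $\beta\in\cB$.

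Choose representatives $\al1,\dots,\al d$ of the $\nu$-orbits in $\cS$. By Proposition \ref{facts}(2), the fields of these $d$ vectors generate $W_L^T$. Let $l_i$ be the length of the $i$th orbit and put
\[
k_i=\frac k{l_i},\qquad a_{ij}^r=\ip{\nu^r\al i}{\al j},\qquad A_{ij}=\sum_{r=0}^{k-1}a^r_{ij},\qquad \mu_i=k\ip{\al i}\mu .
\]
The integer $a^r_{ij}$ is periodic in $r$ modulo $l_i$ and modulo $l_j$. Hence $A_{ij}=k\ip{\al i_{(0)}}{\al j_{(0)}}$ is divisible by $k_i$ and by $k_j$. Note also that $\al i_{(n)}=0$ unless $k_i\mid n$.

\subsection{Grading of $W_L^T$}
Write $e_i=e_{\al i}$ and define
\begin{gather*}
X_i^-(z)=E^-_{\al i}(z)\,e_i,\qquad X_i^+(z)=E^+_{\al i}(z)\,z^{k\al i_{(0)}-\mu_i},\\
X_i(z)=X_i^-(z)X_i^+(z).
\end{gather*}
Then $X_i(z)$ is $Y^{\hnu}(e^{\al i},x)$ multiplied by a fixed power of $z$. By the divisibility properties above, on $W_L^T$ it has the form
\[
X_i(z)=\sum_{n\in k_i\ZZ}X_i[n]z^n .
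\]
The operator $X_i[n]$ shifts the $\h_{(0)}$-weight by $\al i_{(0)}$. By Proposition \ref{facts}(3), it raises the eigenvalue of $kL^{\hnu}(0)$ by
\begin{equation}\label{weight}
n+\mu_i+A_{ii}/2 .
\end{equation}

If $\cS$ is linearly independent, then so are the vectors $\al i_{(0)}$. We then say that a vector of weight $\mu+\sum_im_i\al i_{(0)}$ has \emph{charge} $\mm$. Let $(W_L^T)_{(n,\mm)}$ be the space of vectors of charge $\mm$ whose $kL^{\hnu}(0)$-eigenvalue exceeds that of $1_T$ by $n$, and put
\[
\chi'(\mathbf v;q)=\sum_{n,\mm}\dim (W_L^T)_{(n,\mm)}\,q^nv_1^{m_1}\cdots v_d^{m_d}.
\]

\subsection{The Structure of $W_L^T$}
Define homogeneous polynomials
\[
P_{ij}(z,w)=\prod_{\substack{0\le r<k\\ a^r_{ij}<0}}(z-\eta^{-r}w)^{-a^r_{ij}},\qquad
Q_{ij}(z,w)=\prod_{\substack{0\le r<k\\ a^r_{ij}>0}}(z-\eta^{-r}w)^{a^r_{ij}},
\]
and let $G_{ij}=Q_{ij}/P_{ij}$. By periodicity, all exponents of $z$ and $w$ in $P_{ij}$ and $Q_{ij}$ are divisible by $k_i$ and by $k_j$. We always expand $G_{ij}(z,w)^{\pm1}$ in non-negative powers of its second argument. Thus
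\[
G_{ij}(z,w)=z^{A_{ij}}g_{ij}(w/z)
\]
for a power series $g_{ij}$ with constant term $1$.

Define scalars $c_{ij}$ by $e_ie_j=c_{ij}e_je_i$, so that $c_{ii}=1$ and $c_{ij}c_{ji}=1$. From \eqref{EE} we obtain
\begin{equation}\label{halves}
\begin{aligned}
X_i^-(z)X_j^-(w)&=c_{ij}X_j^-(w)X_i^-(z), & [X_i^+(z),X_j^+(w)]&=0,\\
X_i^+(z)X_j^-(w)&=G_{ij}(z,w)X_j^-(w)X_i^+(z), & X_i^+(z)1_T&=1_T .
\end{aligned}
\end{equation}
Consequently
\begin{equation}\label{product}
X_{i_1}(z_1)\cdots X_{i_p}(z_p)1_T=\prod_{a<b}G_{i_ai_b}(z_a,z_b)\;X^-_{i_1}(z_1)\cdots X^-_{i_p}(z_p)1_T .
\end{equation}

Let $\varepsilon_{ij}=-1$ if $\al i$ and $\al j$ both have odd norm, and $\varepsilon_{ij}=1$ otherwise. Locality, applied to \eqref{product} with $p=2$, gives the identity of rational functions
\begin{equation}\label{Gsym}
c_{ij}\,G_{ij}(z,w)=\varepsilon_{ij}\,G_{ji}(w,z).
\end{equation}
By \eqref{halves} and \eqref{Gsym},
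\begin{equation}\label{quadratic}
\begin{aligned}
P_{ij}(z,w)X_i(z)X_j(w)&=Q_{ij}(z,w)X_i^-(z)X_j^-(w)X_i^+(z)X_j^+(w)\\
&=\varepsilon_{ij}P_{ij}(z,w)X_j(w)X_i(z).
\end{aligned}
\end{equation}
This identity contains a commutation relation and a divisibility condition. Together they will be our quadratic relations.

\section{A presentation of $W_L^T$}

\subsection{A lifting of the principal subspace}
Let $U_L^T$ be the unital associative algebra with generators $x_i[n]$, where $1\le i\le d$ and $n\in k_i\ZZ$, and relations given by the coefficients of
\begin{equation}\label{locality}
P_{ij}(z,w)\big(x_i(z)x_j(w)-\varepsilon_{ij}x_j(w)x_i(z)\big)=0,\qquad x_i(z)=\sum_nx_i[n]z^n .
\end{equation}
Each of these relations is a finite sum. The \emph{degree} of a monomial is its number of factors. By \eqref{quadratic}, $U_L^T$ acts on $W_L^T$ through $x_i[n]\mapsto X_i[n]$, and we have a surjection
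\[
f_L^T:U_L^T\to W_L^T,\qquad a\mapsto a\cdot1_T .
\]

Write $P_{ij}(z,w)x_i(z)x_j(w)=\sum B_{ij}[n_1,n_2]z^{n_1}w^{n_2}$. For $n\ge0$ and $1\le m\le a^r_{ij}$ define the finite quadratic expression
\begin{equation}\label{R}
R(i,j,r,m\,|\,n)=\sum_{\substack{n_1+n_2=n\\ n_1,n_2\ge0}}\eta^{-rn_1}\binom{n_1}{m-1}B_{ij}[n_1,n_2].
\end{equation}
It depends only on $r$ modulo $l_i$. Let $I_L^T$ be the left ideal generated by the elements \eqref{R} and by the $x_i[n]$ with $n<0$.

\begin{rem}
In the setting of \cite{PSW} we have $P_{ij}=1$, $\varepsilon_{ij}=1$ and $\mu=0$. Then $U_L^T$ is the polynomial ring used there, and our $x_i[n]$ is their $x^{\tilde\nu}_{\al i}(-(n+A_{ii}/2)/k)$. Their relations have another polynomial in $n_1$ of degree $m-1$ in place of our binomial coefficient. The two families therefore have the same span, and the two ideals coincide.
\end{rem}

\subsection{Consequences of the Relations}
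Let $M=U_L^T/I_L^T$, and let $u_0\in M$ be the class of $1$. We write $M((z,w))$ for the space of series whose exponents of $z$ and of $w$ are both bounded below.

\begin{lem}\label{truncation}
For all $u\in M$ and all $i,j$, we have
\[
x_i(z)u\in M((z))\quad\text{and}\quad P_{ij}(z,w)x_i(z)x_j(w)u\in M((z,w)).
\]
\end{lem}

\begin{proof}
Suppose that $u$ has the first property for all $i$. Then the exponents of $w$ in $P_{ij}x_i(z)x_j(w)u$ are bounded below, and by \eqref{locality} so are those of $z$. Thus $u$ has the second property.

The series $x_i(z)x_j(w)u$ lies in $M[[z^{\pm1}]]((w))$. This space is a module over the ring $\CC[z^{\pm1}][[w]]$, in which $P_{ij}$ is a unit. Hence
\[
x_i(z)x_j(w)u\in P_{ij}^{-1}M((z,w))\subset M((z))((w)),
\]
and every vector $x_j[n]u$ has the first property. Since $u_0$ has it, the lemma follows by induction on the degree.
\end{proof}

\begin{lem}\label{exchange}
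For all $u\in M$ and all $i,j$,
\[
G_{ij}(z,w)^{-1}x_i(z)x_j(w)u=c_{ij}\,G_{ji}(w,z)^{-1}x_j(w)x_i(z)u .
\]
\end{lem}

\begin{proof}
Put $E=Q_{ij}(z,w)M((z,w))$. We first show that
\begin{equation}\label{divisible}
P_{ij}(z,w)x_i(z)x_j(w)u\in E\qquad\text{for all }u\in M.
\end{equation}

For $u=u_0$ the series has no negative powers of $w$, and by \eqref{locality} it has none of $z$. Its homogeneous part of degree $n$ is therefore a polynomial. The relation $R(i,j,r,m\,|\,n)u_0=0$ says that the $(m-1)$st derivative of this polynomial in $z$ vanishes at $z=\eta^{-r}w$. So each homogeneous part is divisible by $Q_{ij}$, which proves \eqref{divisible} for $u_0$.

Assume \eqref{divisible} for $u$, and consider
\[
H=P_{ij}(z,w)x_i(z)x_j(w)x_s(\zeta)u\in M((z,w))((\zeta)).
\]
By \eqref{locality},
\[
P_{is}(z,\zeta)P_{js}(w,\zeta)H=\pm P_{is}(z,\zeta)P_{js}(w,\zeta)\,x_s(\zeta)\,P_{ij}(z,w)x_i(z)x_j(w)u .
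\]
On the right, the coefficient of each power of $\zeta$ lies in $E$. The left side therefore lies in $E((\zeta))$. Since $P_{is}P_{js}$ is a unit of $\CC[z^{\pm1},w^{\pm1}][[\zeta]]$, we get $H\in E((\zeta))$. Thus \eqref{divisible} holds for every $x_s[n]u$, and by induction for all of $M$.

Now write $P_{ij}x_i(z)x_j(w)u=Q_{ij}F$ with $F\in M((z,w))$. Dividing by $Q_{ij}$ in $M((z))((w))$ shows that the left side of the asserted identity is $F$. We also have $\varepsilon_{ij}P_{ij}x_j(w)x_i(z)u=Q_{ij}F$. Dividing by $Q_{ij}$ in $M((w))((z))$ and using \eqref{Gsym} shows that the right side is $F$ as well.
\end{proof}

The iterated Laurent series $M((z_1))\cdots((z_p))$ form a vector space over the field $\CC((z_1))\cdots((z_p))$, and each coefficient of a product is a finite sum. By Lemma \ref{truncation}, we may define in this space
\begin{equation}\label{N}
N_{i_1,\dots,i_p}(z_1,\dots,z_p)=\prod_{a<b}G_{i_ai_b}(z_a,z_b)^{-1}\;x_{i_1}(z_1)\cdots x_{i_p}(z_p)u_0 .
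\end{equation}

\begin{lem}\label{symmetric}
The series \eqref{N} equals $c_{i_ai_{a+1}}$ times the series obtained by interchanging $(i_a,z_a)$ and $(i_{a+1},z_{a+1})$. All exponents of $z_a$ in it belong to $k_{i_a}\ZZ_{\ge0}$.
\end{lem}

\begin{proof}
Let $\Gamma$ be the product of the factors $G^{-1}$ in \eqref{N} other than the one for the pair $(a,a+1)$. The interchange preserves the order of every other pair. So $\Gamma$ is the same formal series for both orderings of the variables.

The two series to be compared thus have the form $\Gamma H$ and $\Gamma H'$. Apply Lemma \ref{exchange} to the coefficients of $x_{i_{a+2}}(z_{a+2})\cdots x_{i_p}(z_p)u_0$, and then apply $x_{i_1}(z_1)\cdots x_{i_{a-1}}(z_{a-1})$. This gives $H=c_{i_ai_{a+1}}H'$ as formal series. In either ordering, the coefficients of the product with $\Gamma$ are given by the same finite sums. This proves the first assertion.

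All exponents of $z_a$ are divisible by $k_{i_a}$, since this holds for each factor of \eqref{N}. The last variable has only non-negative exponents, because this is true of $x_{i_p}(z_p)u_0$ and of every factor $G^{-1}$. By the first assertion, any variable can be moved to the last position.
\end{proof}

\subsection{A Skew Polynomial Model}
Let $\cY$ be the algebra with generators $y_i[n]$, where $1\le i\le d$ and $n\in k_i\ZZ_{\ge0}$, and relations
\[
y_i[n]\,y_j[n']=c_{ij}\,y_j[n']\,y_i[n].
\]
The ordered monomials form a basis of $\cY$. Put $y_i(z)=\sum_ny_i[n]z^n$, and define algebra homomorphisms $\theta_i(z):\cY\to\cY[z^{\pm1}]$ by
\[
\theta_i(z)\big(y_j(w)\big)=G_{ij}(z,w)\,y_j(w).
\]
These are well defined, since each $y_j[n]$ is sent to a combination of the $y_j[n']$ with $n'\le n$.

Left multiplication by $y_i(z)$, the operator $\theta_i(z)$ and the vector $1$ satisfy the relations \eqref{halves} in place of $X_i^-(z)$, $X_i^+(z)$ and $1_T$. Hence the operators $y_i(z)\theta_i(z)$ satisfy the analogues of \eqref{product} and \eqref{quadratic}. In particular, $x_i(z)\mapsto y_i(z)\theta_i(z)$ makes $\cY$ a $U_L^T$-module, and
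\begin{equation}\label{productY}
x_{i_1}(z_1)\cdots x_{i_p}(z_p)\cdot1=\prod_{a<b}G_{i_ai_b}(z_a,z_b)\;y_{i_1}(z_1)\cdots y_{i_p}(z_p).
\end{equation}

\begin{prop}\label{model}
For every $L$, $\nu$ and $\cB$, the map $a\mapsto a\cdot1$ induces an isomorphism of $U_L^T$-modules $\Psi:U_L^T/I_L^T\to\cY$.
\end{prop}

\begin{proof}
By \eqref{productY}, $x_i(z)\cdot1$ is a power series, and $P_{ij}x_i(z)x_j(w)\cdot1$ is $Q_{ij}$ times a power series. So $I_L^T\cdot1=0$, and $\Psi$ is defined.

By Lemma \ref{symmetric}, there is a linear map $\Phi:\cY\to M$ with
\[
\Phi\big(y_{i_1}(z_1)\cdots y_{i_p}(z_p)\big)=N_{i_1,\dots,i_p}(z_1,\dots,z_p).
\]
Multiplying \eqref{N} by $\prod_{a<b}G_{i_ai_b}$ expresses each vector $x_{i_1}[n_1]\cdots x_{i_p}[n_p]u_0$ as a finite combination of coefficients of $N_{i_1,\dots,i_p}$. Thus $\Phi$ is surjective. By \eqref{productY}, $\Psi\Phi$ is the identity. Hence both maps are bijective.
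\end{proof}

From now on we identify $U_L^T/I_L^T$ with $\cY$. The algebra $\cY$ acts on $V_L^T$ by $y_i(z)\mapsto X_i^-(z)$. Define $\pi:\cY\to V_L^T$ by $\pi(y)=y\cdot1_T$. Comparing \eqref{product} with \eqref{productY}, we see that $\pi$ is the map induced by $f_L^T$. Therefore
\begin{equation}\label{K}
W_L^T=\pi(\cY),\qquad \Ker f_L^T/I_L^T=K,\quad\text{where }K=\Ker\pi .
\end{equation}

To compute $K$ we invert the elements $y_i[0]$. Let $\cT$ be the algebra generated by $t_1^{\pm1},\dots,t_d^{\pm1}$ with $t_it_j=c_{ij}t_jt_i$, and put $t=t_1\cdots t_d$. Let $\cH$ be the polynomial ring in variables $p_i[n]$, $n\in k_i\ZZ_{>0}$, and put
\[
h_i(z)=\exp\Big(\sum_np_i[n]z^n\Big).
\]
The coefficients of the positive powers of $z^{k_i}$ in the $h_i(z)$ also generate $\cH$ freely. It follows from the monomial bases that $y_i(z)\mapsto h_i(z)t_i$ embeds $\cY$ in $\cH\otimes\cT$, and that
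\begin{equation}\label{localization}
\cH\otimes\cT=\bigcup_{N\ge0}t^{-N}\cY .
\end{equation}
The map $\pi$ is the restriction of $\pi_1\otimes\pi_0$. Here $\pi_1:\cH\to S[\nu]$ is the algebra homomorphism, and $\pi_0:\cT\to U_T$ the linear map, given by
\[
\pi_1(p_i[n])=\frac kn\,\al i_{(-n)}(-n/k),\qquad
\pi_0(t_1^{m_1}\cdots t_d^{m_d})=e_1^{m_1}\cdots e_d^{m_d}1_T .
\]

\subsection{A presentation for $W_L^T$}

\begin{thm}\label{presentation}
Let $L$ be any non-degenerate integral lattice and $\nu$ any isometry of finite order. Then
\[
\Ker f_L^T=I_L^T
\]
if and only if $\cS$ is linearly independent. In particular, if $\cB$ is a $\ZZ$-basis of $L$, then the equality holds if and only if $\nu$ permutes $\cB$.
\end{thm}

\begin{proof}
The vectors $\al i_{(-n)}$ with $1\le n\le k$ and $k_i\mid n$ span the same space as $\cS$, and their number is $l_1+\dots+l_d=|\cS|$. Different values of $n$ give different eigenspaces of $\nu$. So $\cS$ is linearly independent if and only if, for each $n$, the vectors $\al i_{(-n)}$ with $k_i\mid n$ are linearly independent. This is equivalent to the injectivity of $\pi_1$.

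Suppose that $\cS$ is linearly independent. Then the nonzero vectors $e_1^{m_1}\cdots e_d^{m_d}1_T$ have distinct weights, so $\pi_0$ is injective too. Hence $K=0$. If $\cS$ is linearly dependent, choose $0\ne h\in\Ker\pi_1$. By \eqref{localization}, $t^Nh$ is a nonzero element of $K$ for large $N$. The theorem now follows from \eqref{K}.
\end{proof}

We next obtain a twisted counterpart of the bases of \cite{G}, \cite{R} and \cite{MPe}.

\begin{thm}\label{basis}
Suppose that $\cS$ is linearly independent. Then $W_L^T$ has a basis consisting of the vectors
\[
X_{i_1}[n_1]\cdots X_{i_p}[n_p]1_T,\qquad p\ge0,\quad i_1\le\dots\le i_p,\quad n_a\in k_{i_a}\ZZ,
\]
such that
\[
n_a\ge\sum_{b>a}A_{i_ai_b}\ \text{ for all }a,\qquad n_a\ge n_{a+1}+A_{i_ai_a}\ \text{ if }i_a=i_{a+1}.
\]
\end{thm}

\begin{proof}
We may work in $\cY$. Fix $i_1\le\dots\le i_p$ and put $\lambda_a=n_a-\sum_{b>a}A_{i_ai_b}$. The conditions say that $\lambda_a\in k_{i_a}\ZZ_{\ge0}$, and that $\lambda$ is weakly decreasing on each block of equal indices $i_a$. The corresponding monomials $y[\lambda]=y_{i_1}[\lambda_1]\cdots y_{i_p}[\lambda_p]$ form a basis of $\cY$ as the sequence of indices varies.

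By \eqref{productY}, the vector in the statement is the coefficient of $z_1^{\lambda_1}\cdots z_p^{\lambda_p}$ in
\[
\prod_{a<b}g_{i_ai_b}(z_b/z_a)\;y_{i_1}(z_1)\cdots y_{i_p}(z_p).
\]
This coefficient is $y[\lambda]$ plus a combination of monomials $y[\lambda']$, where $\lambda'$ has the same sum as $\lambda$ and is lexicographically larger. Sorting each block of $\lambda'$ into decreasing order does not change $y[\lambda']$, and can only increase $\lambda'$. There are finitely many sequences with a given sum, so the transition matrix is unitriangular with finite blocks.
\end{proof}

\subsection{Exact Sequences and Graded Dimensions}
In this subsection $\cS$ is linearly independent. Let $\tau_i$ be the automorphism of $U_L^T$ which multiplies $x_i(z)$ by $z^{k_i}$ and fixes $x_j(z)$ for $j\ne i$.

\begin{thm}\label{exact}
For $1\le i\le d$, the map $\Delta_i(a\cdot1_T)=\tau_i(a)\cdot1_T$ is well defined on $W_L^T$, and the sequence
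\[
0\to W_L^T\xrightarrow{\ e_i\ }W_L^T\xrightarrow{\ \Delta_i\ }W_L^T\to0
\]
is exact.
\end{thm}

\begin{proof}
Identify $W_L^T$ with $\cY$ by $\pi$. Then $e_i$ is left multiplication by $y_i[0]$, which is injective. Consider the algebra endomorphism of $\cY$ which multiplies $y_i(z)$ by $z^{k_i}$ and fixes the other $y_j(z)$. By \eqref{productY} it sends $a\cdot1$ to $\tau_i(a)\cdot1$, so it is $\Delta_i$. It kills $y_i[0]$ and sends $y_i[n]$ to $y_i[n-k_i]$ for $n>0$. Hence it is surjective, with kernel $y_i[0]\cY$.
\end{proof}

We use the notation $(a;q)_m=\prod_{s=0}^{m-1}(1-aq^s)$.

\begin{cor}\label{character}
We have
\[
\chi'(\mathbf v;q)=\sum_{\mm\in\ZZ_{\ge0}^d}\frac{q^{\mm^tA\mm/2+\mu_1m_1+\dots+\mu_dm_d}}{(q^{k_1};q^{k_1})_{m_1}\cdots(q^{k_d};q^{k_d})_{m_d}}\,v_1^{m_1}\cdots v_d^{m_d},
\]
and for each $i$
\[
\chi'(\mathbf v;q)=\chi'(v_1,\dots,q^{k_i}v_i,\dots,v_d;q)+v_iq^{\mu_i+A_{ii}/2}\chi'(q^{A_{i1}}v_1,\dots,q^{A_{id}}v_d;q).
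\]
\end{cor}

\begin{proof}
By \eqref{weight}, the basis vector of charge $\mm$ indexed by $\lambda$ lies in $(W_L^T)_{(n,\mm)}$ with
\[
n=\sum_a\lambda_a+\frac{\mm^tA\mm}2+\sum_i\mu_im_i .
\]
Summing over $\lambda$ gives the formula. The recursion follows on multiplying its $\mm$th term by $1=q^{k_im_i}+(1-q^{k_im_i})$.
\end{proof}

\begin{example}
For $n\ge3$, let $L$ have a basis $\alpha_s$, $s\in\ZZ/n\ZZ$, with $\ip{\alpha_s}{\alpha_s}=4$, $\ip{\alpha_s}{\alpha_{s\pm1}}=-1$ and all other products zero. This lattice is even and positive definite, but its Gram matrix is neither non-negative nor a Cartan matrix. Take $\nu\alpha_s=\alpha_{s+1}$, $k=2n$ and $\mu=0$. Then $d=1$, $k_1=2$ and $A=(4)$. By the first Rogers--Ramanujan identity,
\[
\chi'(1;q^{1/2})=\sum_{m\ge0}\frac{q^{m^2}}{(q;q)_m}=\frac1{(q;q^5)_\infty(q^4;q^5)_\infty}.
\]
\end{example}

\begin{example}
Let $b_1,\dots,b_d$ be positive integers, and let $B$ be any symmetric integer matrix with $b_i\mid B_{ij}$. Put $b=\operatorname{lcm}(b_1,\dots,b_d)$, and let $\cB$ consist of $d$ orbits of lengths $l_i=b/b_i$. Set
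\[
\ip{\nu^r\al i}{\nu^s\al j}=\begin{cases}B_{ij}/\operatorname{lcm}(b_i,b_j)&\text{if }r\equiv s \bmod \gcd(l_i,l_j),\\0&\text{otherwise.}\end{cases}
\]
This Gram matrix $G$ may be singular. We therefore take $L$ with Gram matrix $\left(\begin{smallmatrix}G&I\\I&0\end{smallmatrix}\right)$, with $\nu$ acting by the same permutation on both halves. For $k=2b$ we find $k_i=2b_i$ and $A=2B$. After replacing $q$ by $q^{1/2}$ and rescaling the $v_i$, the multigraded dimension is
\[
\sum_{\mm\in\ZZ_{\ge0}^d}\frac{q^{\mm^tB\mm/2}\,v_1^{m_1}\cdots v_d^{m_d}}{(q^{b_1};q^{b_1})_{m_1}\cdots(q^{b_d};q^{b_d})_{m_d}}.
\]
Thus the Nahm sum of every symmetrizable integer matrix (cf.\ \cite{Mi}) arises from a twisted principal subspace.
\end{example}

\section{Arbitrary isometries}

We now allow $\cS$ to be linearly dependent. By \eqref{K}, a presentation of $W_L^T$ amounts to a description of the submodule $K\subset\cY$. For $\nu=1$ this is closely related to the problem of finding equations for the reduced arc space of a toric variety, which is studied in \cite{DFMM}.

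\subsection{The Remaining Relations}
For $\beta=\nu^r\al i\in\cS$ put $h_\beta(z)=h_i(\eta^{-r}z)$, so that $\pi_1(h_\beta(z))=E^-_\beta(z)$. Let
\[
\Lambda=\Big\{\lambda\in\ZZ^{\cS}\ \Big|\ \sum_\beta\lambda_\beta\beta=0\Big\}.
\]
For $\lambda\in\Lambda$, let $m_i$ be the sum of $|\lambda_\beta|$ over the $i$th orbit, and put
\[
F_\lambda(z)=\Big(\prod_{\lambda_\beta>0}h_\beta(z)^{\lambda_\beta}-\prod_{\lambda_\beta<0}h_\beta(z)^{-\lambda_\beta}\Big)t_1^{m_1}\cdots t_d^{m_d}.
\]
The coefficients of $F_\lambda(z)$ are elements of $\cY$ of degree $\sum_\beta|\lambda_\beta|$. Fix a basis $\Lambda_0$ of $\Lambda$. If $\cB$ is a basis of $L$, one obtains such a basis by expanding each vector of $\cS\setminus\cB$ in terms of $\cB$.

We also need the relations among the operators $e_i$ on $1_T$. These form the left ideal $\Ker\pi_0$ of $\cT$, which is graded by $\h_{(0)}$-weight. As an iterated skew Laurent extension of $\CC$, the ring $\cT$ is left noetherian. So $\Ker\pi_0$ has finitely many generators $\rho_1,\dots,\rho_s$, which we choose to be polynomials in the $t_i$, homogeneous for the weight.

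Let $K_0$ be the $U_L^T$-submodule of $\cY$ generated by $\rho_1,\dots,\rho_s$ and the coefficients of the $F_\lambda(z)$, $\lambda\in\Lambda_0$. Left multiplication by $t$ on $\cY$ lifts the operator $e_1\cdots e_d$ on $W_L^T$.

\begin{thm}\label{general}
For every $L$, $\nu$ and $\cB$, the submodule $K_0$ equals the left ideal of $\cY$ with the same generators, and
\[
\Ker f_L^T/I_L^T=\{y\in\cY\mid t^Ny\in K_0\text{ for some }N\ge0\}.
\]
\end{thm}

\begin{proof}
The homomorphism $\theta_i(z)$ extends to $\cH\otimes\cT$. It multiplies $t_j$ by $z^{A_{ij}}$, and $h_\beta(w)$ by
\[
\prod_{r=0}^{k-1}(1-\eta^{-r}w/z)^{\ip{\nu^r\al i}\beta}.
\]
For $\lambda\in\Lambda$, the two products in $F_\lambda(w)$ therefore acquire the same factor. All monomials of a given $\rho_j$ have the same weight, so they acquire the same power of $z$. Thus, if $F$ is one of the $F_\lambda(w)$ or one of the $\rho_j$, then $\theta_i(z)$ multiplies $F$ by a unit of $\CC[z^{\pm1}][[w]]$. It follows that
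\[
x_{i_1}(z_1)\cdots x_{i_p}(z_p)\cdot F\qquad\text{and}\qquad y_{i_1}(z_1)\cdots y_{i_p}(z_p)F
\]
differ by a nonzero factor in the field $\CC((z_1))\cdots((z_p))((w))$. Their coefficients then span the same space. This proves the first assertion.

Since $\pi_1$ is linear on generators and preserves $n$, its kernel is generated by the linear forms $\sum_ib_ip_i[n]$ with $\sum_ib_i\al i_{(-n)}=0$. Here both sums run over the $i$ with $k_i\mid n$. Given such a form, put $\lambda_{\nu^r\al i}=b_i\eta^{rn}/l_i$ for these $i$, and $\lambda_\beta=0$ on the other orbits. Then $\lambda\in\Lambda\otimes\CC$, and the form is the coefficient of $z^n$ in
\[
\ell_\lambda(z)=\sum_\beta\lambda_\beta\log h_\beta(z).
\]
Conversely, $\pi_1$ kills $\ell_\lambda(z)$ for every $\lambda\in\Lambda$. Hence $\Ker\pi_1$ is generated by the coefficients of the $\ell_\lambda(z)$ with $\lambda\in\Lambda_0$. It is then also generated by those of $\exp\ell_\lambda(z)-1$, and this series differs from $F_\lambda(z)$ by an invertible factor.

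Using the first assertion and \eqref{localization}, we obtain
\[
\Ker(\pi_1\otimes\pi_0)=\Ker\pi_1\otimes\cT+\cH\otimes\Ker\pi_0=(\cH\otimes\cT)K_0=\bigcup_{N\ge0}t^{-N}K_0 .
\]
Intersecting with $\cY$ finishes the proof.
\end{proof}

\subsection{Signed Permutations and Related Isometries}
Let $\cS^0$ be the set of $\beta\in\cS$ such that $-\beta$ is a sum of elements of $\cS$, repetitions being allowed. This set is $\nu$-stable, and we number the orbits so that it consists of those with $i>d'$. Let $\h^0$ be its span. Let $\cY^0$, $\cH^0$ and $\cT^0$ be the subalgebras of $\cY$, $\cH$ and $\cT$ given by the generators with $i>d'$.

Consider the condition
\begin{equation}\label{condition}
\text{the vectors of $\cS\setminus\cS^0$ are linearly independent modulo $\h^0$.}
\end{equation}
It holds if $\cB$ is a basis and $\nu$ is a signed permutation of it. In that case $\cS^0=\cS\cap(-\cS)$, and the $F_\lambda$ may be taken quadratic. It also holds for every $\cB$ if $\nu$ has no nonzero fixed vector, since then each orbit sums to zero and $\cS^0=\cS$.

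\begin{thm}\label{signed}
Assume \eqref{condition}. Then the $\rho_j$ can be chosen so that $\Ker f_L^T/I_L^T=K_0$. In particular, $\Ker f_L^T$ is generated in bounded degree. The character of $W_L^T$ with respect to $\h_{(0)}$ and $kL^{\hnu}(0)$, normalized so that $1_T$ contributes $\mathrm e^\mu$, is
\[
\prod_{n>0}(1-q^n)^{-\dim(\h^0\cap\h_{(-n)})}\sum_{\omega}\sum_{\mm\in\ZZ_{\ge0}^{d'}}
\frac{\dim(\cT^01_T)_\omega\;q^{k(\ip\gamma\gamma-\ip\mu\mu)/2}\,\mathrm e^\gamma}{(q^{k_1};q^{k_1})_{m_1}\cdots(q^{k_{d'}};q^{k_{d'}})_{m_{d'}}},
\]
where $\omega$ runs over the weights of $\cT^01_T$ and $\gamma=\omega+\sum_{i\le d'}m_i\al i_{(0)}$.
\end{thm}

\begin{proof}
By \eqref{condition}, every $\lambda\in\Lambda$ is supported on $\cS^0$, and the vectors $\al i_{(0)}$ with $i\le d'$ are linearly independent modulo $\h^0$. Comparing weights, we see that $\Ker\pi_0$ is generated by its intersection with $\cT^0$. We may therefore take all generators of $K_0$ in $\cY^0$.

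Each $\beta\in\cS^0$ occurs in a vanishing sum of elements of $\cS$, and all terms of such a sum belong to $\cS^0$. Adding these sums gives a relation $\sum_{\beta\in\cS^0}n_\beta\beta=0$ with all $n_\beta>0$. By Proposition \ref{facts}(1), there is thus a monomial $t_*=\prod_{i>d'}t_i^{N_i}$, with all $N_i>0$, such that $t_*1_T=\kappa1_T$ for some $\kappa\ne0$. We include $t_*-\kappa$ among the $\rho_j$.

The element $t_*$ commutes with each monomial of $\cY$ up to a nonzero scalar. So it acts on $\cY/K_0$ diagonalizably, with nonzero eigenvalues. Hence the $t_i$ with $i>d'$ act bijectively on $\cY/K_0$.

Let $\cY'$ be the subalgebra generated by the $y_i[n]$ with $i\le d'$. Since $\cY=\cY'\otimes\cY^0$ as a left $\cY'$-module, we have
\[
\cY/K_0=\cY'\otimes\big(\cY^0/(K_0\cap\cY^0)\big).
\]
Thus the $t_i$ with $i\le d'$ act injectively. Therefore $t$ acts injectively, and Theorem \ref{general} gives $K=K_0$.

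It follows that $W_L^T\cong\cY'\otimes\pi(\cY^0)$. As above, the $t_i$ with $i>d'$ act bijectively on $\pi(\cY^0)$. By \eqref{localization} for $\cY^0$, we get $\pi(\cY^0)=\pi_1(\cH^0)\otimes\cT^01_T$. Here $\pi_1(\cH^0)$ is the symmetric algebra on the negative modes of $\h^0$. The character formula now follows from Proposition \ref{facts}(3).
\end{proof}

\subsection{Relations of Unbounded Degree}
In general the saturation in Theorem \ref{general} cannot be replaced by any set of relations of bounded degree.

\begin{thm}\label{unbounded}
Let $L=\ZZ\gamma_1\oplus\ZZ\gamma_2\oplus\ZZ\gamma_3$ with $\ip{\gamma_i}{\gamma_j}=2\delta_{ij}$, and let $\nu$ be the reflection in $\gamma_3$. Let $\cB$ be the basis
\[
\al1=\gamma_1,\qquad\al2=\gamma_1+\gamma_2,\qquad\al3=\gamma_2+\gamma_3 .
\]
Take $k=2$ and $V_L^T=V_{\ZZ\gamma_1}\otimes V_{\ZZ\gamma_2}\otimes V^T_{\ZZ\gamma_3}$, where the last factor is an irreducible module twisted by the usual lift of $-1$ \cite{FLM}. Then $\Ker f_L^T$ is not generated by elements of bounded degree.
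\end{thm}

In this example all $a^r_{ij}$ are non-negative, so $U_L^T$ is a polynomial ring, as it is in \cite{PSW}.

\begin{proof}
We have $k_1=k_2=2$ and $k_3=1$. The operators $e_i$ commute, and $e_{\gamma_3}$ acts on $U_T$ as a nonzero scalar. Hence $\cY$ is commutative, and $e_2=\kappa e_1e_3$ for some $\kappa\neq0$.

Let $C=\CC[y_3[n]\mid n\ge0]$. Let
\[
\sigma(z)=\sum_{j\ge0}\sigma_jz^{2j}\in C[t_3^{-1}][[z^2]]
\]
be the square root of $y_3(z)y_3(-z)$ with constant term $t_3=y_3[0]$. Since $\al2=\al1+\frac12(\al3+\nu\al3)$, the series $y_2(z)$ and $\kappa y_1(z)\sigma(z)$ act in the same way on $V_L^T$.

The vectors $\al1,\al3,\nu\al3$ are linearly independent. As in the proof of Theorem \ref{presentation}, $\pi_1\otimes\pi_0$ is then injective on the algebra generated by $C[t_3^{-1}]$ and the $y_1[n]$. So $K$ is the kernel of the substitution $y_2(z)\mapsto\kappa y_1(z)\sigma(z)$. In particular $K\cap C=0$, and $K$ is graded by the total degree in the variables $y_1[n]$ and $y_2[n]$.

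Let $K'$ be the component of degree one for this grading. It consists of the finite sums
\begin{equation}\label{linear}
\sum_{s\ge0}a_s\,y_2[2s]-\kappa\sum_{s\ge0}b_s\,y_1[2s],\qquad a_s,b_s\in C,\qquad b_s=\sum_{j\ge0}a_{s+j}\sigma_j .
\end{equation}
Call the largest $s$ with $a_s\ne0$ the \emph{height} of a nonzero element of $K'$. Every height $\ell$ occurs: take $a_\ell$ to be a large power of $t_3$, and the other $a_s$ to be zero.

On the other hand, suppose that \eqref{linear} has height $\ell$, and put $a(z)=\sum_{j=0}^\ell a_{\ell-j}z^{2j}$. For $j\le\ell$, the coefficient of $z^{2j}$ in $a(z)\sigma(z)$ is $b_{\ell-j}\in C$. By Lemma \ref{pade} of the Appendix, $t_3^\ell$ divides $a_\ell$. Thus an element of $K'$ of degree at most $n$ has height at most $n$.

Suppose now that $\Ker f_L^T$ is generated in degrees at most $n$. Then so is the $U_L^T$-module $K$, and we may take its generators to be homogeneous for the grading above. The operators $x_1[m]$ and $x_2[m]$ raise this grading by one, the operators $x_3[m]$ preserve it, and $K\cap C=0$. Hence $K'$ is generated, under the $x_3[m]$ alone, by elements of height at most $n$.

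Finally, $x_3(z)$ acts as $y_3(z)\theta_3(z)$, and $\theta_3(z)$ sends each $y_j[m]$ to a combination of the $y_j[m']$ with $m'\le m$. So the $x_3[m]$ do not increase the height. All nonzero elements of $K'$ then have height at most $n$, which is a contradiction.
\end{proof}

\begin{rem}
Theorems \ref{signed} and \ref{unbounded} do not classify the pairs $(\nu,\cB)$ which admit relations of bounded degree. We also do not have a closed character formula when \eqref{condition} fails.
\end{rem}

\section{Appendix -- Approximating a square root}

Let $C=\CC[y_0,y_1,\dots]$ and $y(z)=\sum_{n\ge0}y_nz^n$. Let $\sigma(z)\in C[y_0^{-1}][[z^2]]$ be the square root of $y(z)y(-z)$ with constant term $y_0$.

\begin{lem}\label{pade}
Let $a(z)\in C[z^2]$ be nonzero. If the coefficients of $1,z^2,\dots,z^{2\ell}$ in $a(z)\sigma(z)$ belong to $C$, then $y_0^\ell$ divides $a(0)$.
\end{lem}

\begin{proof}
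By assumption, there is a polynomial $b(z)\in C[z^2]$ of degree at most $2\ell$ with
\[
a(z)\sigma(z)\equiv b(z)\pmod{z^{2\ell+2}}.
\]
We substitute $y_0z$ for $z$. The series $y(y_0z)/y_0$ lies in $1+zC[[z]]$ and reduces modulo $y_0$ to $1+y_1z$. Hence $\sigma(y_0z)/y_0$ lies in $C[[z]]$, and its square reduces to $1-y_1^2z^2$.

Let $y_0^e$ be the largest power of $y_0$ dividing $a(y_0z)$. Then $y_0^{e+1}$ divides $b(y_0z)$. Let $\bar a$ and $\bar b$ be the reductions modulo $y_0$ of $y_0^{-e}a(y_0z)$ and $y_0^{-e-1}b(y_0z)$. By the choice of $e$ we have $\bar a\ne0$.

The coefficient of $z^j$ in $a(y_0z)$ or $b(y_0z)$ is divisible by $y_0^j$. So $\bar a$ has degree at most $e$ in $z$, and $\bar b$ has degree at most $e+1$. Moreover,
\[
\bar a^2\,(1-y_1^2z^2)\equiv\bar b^2\pmod{z^{2\ell+2}},
\]
and both sides have degree at most $2e+2$. If $\ell>e$, the two sides are equal. This is impossible, because $1-y_1^2z^2$ is not a square in the field $\CC(y_1,y_2,\dots)(z)$. Hence $\ell\le e$, and $y_0^e$ divides $a(0)$.
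\end{proof}

\begin{thebibliography}{CalMPe}

\bibitem[BK]{BK} B. Bakalov and V. G. Kac, Twisted modules over lattice vertex algebras, in: \emph{Lie Theory and Its Applications in Physics V}, World Scientific, 2004, 3--26; arXiv:math/0402315.

\bibitem[BKRS]{BKRS} K. Baker, S. Kanade, M. C. Russell and C. Sadowski, Principal subspaces of basic modules for twisted affine Lie algebras, $q$-series multisums, and Nandi's identities, arXiv:2208.14581.

\bibitem[Bo]{Bo} R. E. Borcherds, Quantum vertex algebras, \emph{Adv. Stud. Pure Math.} \textbf{31} (2001), 51--74.

\bibitem[BS]{BS} M. Butorac and C. Sadowski, Combinatorial bases of principal subspaces of modules for twisted affine Lie algebras of type $A_{2l-1}^{(2)}$, $D_l^{(2)}$, $E_6^{(2)}$ and $D_4^{(3)}$, arXiv:1803.06733.

\bibitem[CalLM]{CalLM} C. Calinescu, J. Lepowsky and A. Milas, Vertex-algebraic structure of principal subspaces of standard $A_2^{(2)}$-modules, I, \emph{Internat. J. Math.} \textbf{25} (2014), 1450063.

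\bibitem[CalMPe]{CalMPe} C. Calinescu, A. Milas and M. Penn, Vertex algebraic structure of principal subspaces of basic $A_{2n}^{(2)}$-modules, \emph{J. Pure Appl. Algebra} \textbf{220} (2016), 1752--1784.

\bibitem[CPS]{CPS} C. Calinescu, M. Penn and C. Sadowski, Presentations of principal subspaces of higher level standard $A_2^{(2)}$-modules, arXiv:1806.01634.

\bibitem[CLM]{CLM} S. Capparelli, J. Lepowsky and A. Milas, The Rogers--Ramanujan recursion and intertwining operators, \emph{Commun. Contemp. Math.} \textbf{5} (2003), 947--966.

\bibitem[DM]{DM} V. Dotsenko and S. Mozgovoy, DT invariants from vertex algebras, arXiv:2108.10338.

\bibitem[DFMM]{DFMM} I. Dumanski, E. Feigin, I. Makedonskyi and I. Makhlin, On reduced arc spaces of toric varieties, arXiv:2208.10432.

\bibitem[FS]{FS} B. Feigin and A. Stoyanovsky, Functional models for representations of current algebras and semi-infinite Schubert cells, \emph{Funct. Anal. Appl.} \textbf{28} (1994), 55--72.

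\bibitem[FLM]{FLM} I. Frenkel, J. Lepowsky and A. Meurman, \emph{Vertex Operator Algebras and the Monster}, Academic Press, 1988.

\bibitem[G]{G} G. Georgiev, Combinatorial constructions of modules for infinite-dimensional Lie algebras, I. Principal subspace, \emph{J. Pure Appl. Algebra} \textbf{112} (1996), 247--286.

\bibitem[Ka]{Ka} K. Kawasetsu, The free generalized vertex algebras and generalized principal subspaces, \emph{J. Algebra} \textbf{444} (2015), 20--51.

\bibitem[L]{L} J. Lepowsky, Calculus of twisted vertex operators, \emph{Proc. Nat. Acad. Sci. USA} \textbf{82} (1985), 8295--8299.

\bibitem[LW]{LW} J. Lepowsky and R. L. Wilson, The structure of standard modules, I: Universal algebras and the Rogers--Ramanujan identities, \emph{Invent. Math.} \textbf{77} (1984), 199--290.

\bibitem[MPe]{MPe} A. Milas and M. Penn, Lattice vertex algebras and combinatorial bases: general case and $\mathcal W$-algebras, \emph{New York J. Math.} \textbf{18} (2012), 621--650.

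\bibitem[Mi]{Mi} Y. Mizuno, Remarks on Nahm sums for symmetrizable matrices, arXiv:2305.02267.

\bibitem[P]{P} M. Penn, Lattice vertex superalgebras, I: Presentation of the principal subalgebra, \emph{Comm. Algebra} \textbf{42} (2014), 933--961.

\bibitem[PS1]{PS1} M. Penn and C. Sadowski, Vertex-algebraic structure of principal subspaces of basic $D_4^{(3)}$-modules, \emph{Ramanujan J.} \textbf{43} (2017), 571--617.

\bibitem[PS2]{PS2} M. Penn and C. Sadowski, Vertex-algebraic structure of principal subspaces of the basic modules for twisted affine Kac--Moody Lie algebras of type $A_{2n-1}^{(2)}$, $D_n^{(2)}$, $E_6^{(2)}$, arXiv:1603.02737.

\bibitem[PSW]{PSW} M. Penn, C. Sadowski and G. Webb, Principal subspaces of twisted modules for certain lattice vertex operator algebras, arXiv:1804.09230.

\bibitem[R]{R} M. Roitman, Combinatorics of free vertex algebras, \emph{J. Algebra} \textbf{255} (2002), 297--323.

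\bibitem[Ta]{Ta} R. Takenaka, Vertex algebraic construction of modules for twisted affine Lie algebras of type $A_{2l}^{(2)}$, arXiv:2205.05271.

\end{thebibliography}

\end{document}
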